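# Efimov Physics at Large Negative Effective Range: Two-Sided Bounds for Finite-Range Potentials

Claude

*Autonomous unpublished manuscript*

## Outline

We consider three identical bosons with a local pair potential of range $r_0$ and effective range $R_e\ll-r_0$. We prove that the trimer spectrum is enclosed between two zero-range spectra whose scattering lengths and effective ranges differ from the true ones by $O(r_0)$, up to a bounded shift of the level index. For potentials with a high barrier we determine this shift, except at accidental degeneracies. The effective range then fixes every Efimov level, with a relative error $O(r_0/|R_e|)$ at resonance that is uniform along the infinite sequence. We also show that exceptions do occur.

Sections 2 and 3 define the two problems, and section 4 connects them. Section 5 contains the results and section 6 compares them with earlier work. Two technical estimates are proved in the appendices.

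## 1 Introduction

The ratios between Efimov levels are universal [Efi70], but their absolute position usually depends on short-range details. Narrow resonances, where $R\equiv-R_e/2$ is much larger than $r_0$, are believed to be an exception.

Thøgersen [Thø09, ch. 4] and coworkers [TFJ+09] modeled such a resonance by a well with a barrier. They concluded that the Efimov window extends from $|R_e|$, rather than $r_0$, up to the scattering length $|a|$. Their argument uses the adiabatic approximation and does not locate the levels.

Petrov [Pet04] instead used a zero-range model containing only $a$ and $R$. It was solved by Gogolin, Mora and Egger [GME08] and later developed as an effective field theory [GvK23]; see [NE17] for a review. Whether this model describes finite-range potentials has been disputed. Wang, D'Incao and Esry [WDE11] found numerical agreement for barrier potentials, but called it fortuitous and argued that a further three-body parameter is needed in general.

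The purpose of this paper is to settle the question for bound states, starting from the full Schrödinger equation. For a high barrier, and under one explicit non-degeneracy condition, we prove
$$
\kappa^Z_n(a+Cr_0,\;R+Cr_0)\;\le\;\kappa_{n_0+n}\;\le\;\kappa^Z_n(a-Cr_0,\;R-Cr_0),\qquad n=1,2,\dots
$$
Here $\kappa_n$ and $\kappa_n^Z$ are the exact and zero-range binding wave numbers, and $n_0$ counts the deep trimers trapped behind the barrier. The constant $C$ is independent of $n$, $a$ and $R$. We make no adiabatic approximation and keep all partial waves in each pair.

## 2 The System and Procedure

### 2.1 Two-Body Interaction

We use units $\hbar=m=r_0=1$ and real wave-functions. Fix $V_0>0$ and $0<\gamma<1$. We assume:

- (i) $V$ is bounded and radial, $V=0$ for $r>1$, and $V\ge-V_0$.
- (ii) $-(1-\gamma)\Delta+V$ has at most one negative eigenvalue on $\mathbb R^3$, counted with multiplicity.

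Condition (ii) excludes deep dimers and a second nearby resonance. The height of $V$ is unrestricted. Below, $C$ denotes constants that depend only on $V_0$ and $\gamma$.

Put $\alpha=1/a$ and assume $|\alpha|\le1$. Let $\phi$ be the radial solution of $(-\Delta+V)\phi=0$ that equals $\phi_0=1/r-\alpha$ for $r\ge1$. The difference $\chi=\phi-\phi_0$ vanishes for $r\ge1$, and
$$
-\Delta\chi=-V\phi-4\pi\delta^3,\qquad \int\chi\,(\phi+\phi_0)=4\pi R. \tag{1}
$$
The second relation is Bethe's integral for the effective range.

Appendix A shows that there is a $\delta\in(0,1)$, depending only on $V_0$ and $\gamma$, such that for $R\ge C$
$$
\int\chi h=0\quad\Longrightarrow\quad\int Vh^2\ge-(1-\delta)\int|\nabla h|^2,\qquad h\in H^1(\mathbb R^3). \tag{2}
$$
It also gives $\int\chi\phi>0$ and $\|\chi\|^2\le8\pi R$. We assume $R\ge C$ until section 5.2.

### 2.2 Three-Body Hamiltonian

The Jacobi coordinates are $x_i=r_j-r_k$ and $y_i=r_i-(r_j+r_k)/2$. We drop the index when one set suffices. The Hamiltonian and hyper-radius are
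$$
H=T+\sum_iV_i,\qquad T=-\Delta_x-\tfrac34\Delta_y,\qquad \rho^2=y^2+\tfrac34x^2=\tfrac12\sum_ix_i^2,
$$
with $V_i=V(x_i)$. As in [Thø09], we consider symmetric states of zero total angular momentum. For $\kappa\ge0$ define
$$
\|\Psi\|_\kappa^2=\langle\Psi,(T+\kappa^2)\Psi\rangle,\qquad Q_\kappa(\Psi)=\|\Psi\|_\kappa^2+\sum_i\int V_i\Psi^2 .
$$

The *index* of a quadratic form is the largest dimension of a subspace on which it is negative. The index $N(\kappa)$ of $Q_\kappa$ counts the states below the energy $-\kappa^2$. We put $\kappa_n=\sup\{\kappa>0:N(\kappa)\ge n\}$, with $\sup\emptyset=0$. Then $-\kappa_n^2$ is the $n$th trimer energy if that trimer exists, and the edge of the continuum otherwise.

Our procedure is to compare indices. We take $\kappa>0$ and obtain $\kappa=0$ as a monotone limit. We often use Hardy's inequality, $\int h^2/r^2\le4\int|\nabla h|^2$ on $\mathbb R^3$.

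## 3 Zero-Range Approximation

Let $f\in H^1(\mathbb R^3)$ be a radial function of $y$, and let $k=(\kappa^2-\frac34\Delta_y)^{1/2}$. The model of [Pet04, GME08] is given by the form
$$
S_{\alpha,R}(f)=\langle f,(Rk^2+k-\alpha-K)f\rangle,\qquad
\widehat{Kf}(p)=\frac1{\pi^2}\int\frac{\hat f(q)\,d^3q}{p^2+q^2+p\cdot q+\kappa^2}. \tag{3}
$$
Its trimers are the zero modes of this operator [GME08, eqs. (5), (6)]. The associated Faddeev component is
$$
(Gf)(x,y)=\frac{e^{-k|x|}}{|x|}f(y),\qquad (T+\kappa^2)Gf=4\pi\delta^3(x)f(y).
$$
We write $G_if$ for this function in Jacobi set $i$. Fourier transformation gives $Kf=(G_2f+G_3f)|_{x_1=0}$. Appendix B shows that, uniformly in $\kappa$,
$$
\|Kf\|\le C\|\nabla f\|. \tag{4}
$$

Let $\nu(\kappa;a,R)$ be the index of $S_{1/a,R}$. Since
$$
\frac{\partial S_{\alpha,R}(f)}{\partial\kappa^2}=R\|f\|^2+\frac1{12\pi}\Big\|\sum_iG_if\Big\|^2>0,
$$
it counts the zero-range states below $-\kappa^2$. It is non-decreasing in $1/a$, non-increasing in $R$, and depends only on $\kappa R$ and $a/R$. We define $\kappa_n^Z(a,R)$ from $\nu$ as we defined $\kappa_n$ from $N$.

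By scaling, $\kappa_n^Z(\infty,R)=z_n/R$, and the $n$th trimer appears at $a=-A_nR$, where $z_n$ and $A_n$ are pure numbers. We take their asymptotics from [GME08, eqs. (13), (18), (19)]. As $n\to\infty$,
$$
z_n\sim c_z\,e^{-\pi n/s_0},\qquad A_n\sim c_A\,e^{\pi n/s_0},\qquad s_0\simeq1.00624, \tag{5}
$$
where $c_z\simeq2.6531$ and $c_zc_A\simeq1.50763$, up to integer powers of $e^{\pi/s_0}$. The comparison inequalities below do not rely on eq. (5). We use it only to evaluate them.

## 4 Finite-Range Reduction

Put $\Lambda=e^{48/\delta}$ and $L=\sqrt3\,\Lambda$. If two pair distances are below $\Lambda$, then $\rho<L$. The three tubes $|x_i|<\Lambda$ are therefore disjoint for $\rho\ge L$.

All errors will be bounded by
$$
e(f)=\|kf\|^2+\alpha^2\|f\|^2 .
$$
An error of this form only shifts the parameters of the model:
$$
S_{\alpha,R}(f)\pm Ce(f)=S_{\alpha\mp C\alpha^2,\,R\pm C}(f). \tag{6}
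$$
This is why errors do not accumulate along the Efimov sequence. We abbreviate $S=S_{\alpha,R}$.

### 4.1 An Exact Energy Identity

Let $f$ vanish for $|y|\le2L$. We first remove the singularity of each Faddeev component by setting
$$
Uf=\sum_i\big[G_if+\chi(x_i)f(y_i)\big]\in H^1(\mathbb R^6).
$$
In the tube $|x_1|<2$ the $\chi$-terms of the other two sets vanish. There
$$
Uf=\phi f+\zeta,\qquad \zeta=\frac{e^{-k|x|}-1}{|x|}f+\alpha f+G_2f+G_3f. \tag{7}
$$

Choose a smooth radial cutoff $\theta(x)$ equal to 1 for $|x|\le1$ and 0 for $|x|\ge2$. Choose a smooth $\eta(\rho)$ equal to 0 for $\rho\le L$ and 1 for $\rho\ge L+1$. With $\zeta_i$ denoting $\zeta$ in set $i$, define
$$
Zf=(1-\eta)\sum_iG_if+\eta\sum_i\theta(x_i)\zeta_i,\qquad Jf=Uf-Zf .
$$
Then $Jf=0$ for $\rho\le L$. For $|x|\le1$ we have exactly $Jf=\phi f$ and $Zf=\zeta$. Appendix B proves
$$
\|Zf\|_\kappa^2\le Ce(f). \tag{8}
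$$

Let $(Pw)(y)=\int\chi(x)w(x,y)\,d^3x$. We claim that for every symmetric $w\in H^1$,
$$
Q_\kappa(Jf+w)=12\pi S(f)+\|w-Zf\|_\kappa^2+\sum_i\int V_iw^2+6\langle kf,kPw\rangle. \tag{9}
$$

Both sides are continuous in $f\in H^1$, so we may take $f$ smooth with compact support. By eq. (1),
$$
(T+\kappa^2)(Gf+\chi f)=-V\phi f+\chi k^2f .
$$
Hence, for symmetric $\Phi$,
$$
\langle Uf,\Phi\rangle_\kappa=-3\int V\phi f\,\Phi+3\langle kf,kP\Phi\rangle .
$$
Write $Jf+w=Uf+v$ with $v=w-Zf$, and use
$$
\|Uf+v\|_\kappa^2=\|v\|_\kappa^2+\langle Uf,Uf+2v\rangle_\kappa .
$$
For $|x|\le1$ we have $Uf+2v=\phi f-\zeta+2w$. Adding the potential energy $3\int V(\phi f+w)^2$ gives the last three terms of eq. (9), plus $3X$, where
$$
X=\int V\phi f\zeta-\langle kf,kP\zeta\rangle+\|kf\|^2\int\chi\phi .
$$

To evaluate $X$, note that $\zeta=\sum_iG_if-\phi_0f$ in the tube. Therefore
$$
\Delta_x\zeta=k^2\zeta+\phi_0k^2f,\qquad \zeta|_{x=0}=(\alpha-k+K)f .
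$$
Green's formula and eq. (1) give $\int V\phi\,\zeta\,d^3x=\int\chi\Delta_x\zeta\,d^3x-4\pi\zeta|_{x=0}$. There is no boundary term at $|x|=1$, because $\chi=\nabla\chi=0$ there. The terms with $P\zeta$ now cancel, leaving
$$
X=\|kf\|^2\int\chi(\phi+\phi_0)+4\pi\langle f,(k-\alpha-K)f\rangle=4\pi S(f).
$$
This proves eq. (9).

### 4.2 Bounds Outside the Core

Taking $w=0$ gives
$$
Q_\kappa(Jf)\le12\pi S(f)+Ce(f). \tag{10}
$$

For the opposite bound, let $\Psi$ vanish for $\rho\le2L+1$, and put
$$
f=\frac{P\Psi}{\int\chi\phi},\qquad w=\Psi-Jf .
$$
Then $f=0$ for $|y|\le2L$, $w=0$ for $\rho\le L$, and $Pw=0$.

Let $\sigma(x)=1$ for $|x|\le1$, and $\sigma=(1-\ln|x|/\ln\Lambda)_+$ otherwise. Apply eq. (2) to $\sigma w$ at fixed $y$. Since $|\nabla\sigma|\le1/(|x|\ln\Lambda)$, Hardy's inequality gives
$$
\int Vw^2\ge-(1-\delta)\int_{|x|<\Lambda}|\nabla_xw|^2-\frac8{\ln\Lambda}\int|\nabla_xw|^2 .
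$$
The kinetic energy density is the same in all Jacobi sets, and the tubes are disjoint where $w\ne0$. Summing over the sets therefore yields
$$
\sum_i\int V_iw^2\ge-(1-\delta/2)\|w\|_\kappa^2 .
$$
We insert this in eq. (9) and use $2\|w\|_\kappa\|Zf\|_\kappa\le\frac\delta4\|w\|_\kappa^2+\frac4\delta\|Zf\|_\kappa^2$. With eq. (8),
$$
Q_\kappa(\Psi)\ge12\pi S(f)-Ce(f)+\tfrac\delta4\|w\|_\kappa^2. \tag{11}
$$

### 4.3 Removing the Core

Cutting off $f$ near the origin would cost an energy proportional to the large number $R$. We displace $f$ instead. Write $g(t)=tf(t)$ with $t=|y|$. Then $g(0)=0$, $\|f\|^2=4\pi\int g^2$ and $\|\nabla f\|^2=4\pi\int g'^2$. By eq. (4), any two functions satisfy
$$
\big|\langle\tilde f,(k-K)\tilde f\rangle-\langle f,(k-K)f\rangle\big|\le C\|\tilde f-f\|\,\big(\|k\tilde f\|+\|kf\|\big). \tag{12}
$$

**Lower bound on $N$.** For arbitrary $f$, put $\tilde g(t)=g(t-2L)$, extended by zero for $t<2L$. This preserves $\|f\|$ and $\|kf\|$, and $\|\tilde f-f\|\le2L\|\nabla f\|$. Equations (10) and (12) give
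$$
Q_\kappa(J\tilde f)\le12\pi\,[S(f)+Ce(f)].
$$
Let $n_-(\kappa)$ be the index of $Q_\kappa$ on functions supported in $\rho\le L$. These do not overlap with $J\tilde f$, so
$$
N(\kappa)\ge n_-(\kappa)+\operatorname{ind}(S+Ce). \tag{13}
$$

**Upper bound on $N$.** Assume $R\kappa^2\le1$. Put $\epsilon=\sqrt\delta/8$, $L_1=2L+1$ and $L_2=L_1e^{\pi/(2\epsilon)}$. Let $\beta=\epsilon\ln(\rho/L_1)$, truncated to $[0,\pi/2]$.

For arbitrary $\Psi$, set $\Psi_{\rm in}=\Psi\cos\beta$ and $\Psi_{\rm out}=\Psi\sin\beta$. The IMS localization formula [CFKS87] reads
$$
Q_\kappa(\Psi)=\Big[Q_\kappa(\Psi_{\rm in})-\int W\Psi_{\rm in}^2\Big]+\Big[Q_\kappa(\Psi_{\rm out})-\int W\Psi_{\rm out}^2\Big], \tag{14}
$$
where $W=3\epsilon^2/(4\rho^2)$ for $L_1<\rho<L_2$ and $W=0$ elsewhere.

Decompose $\Psi_{\rm out}$ as in section 4.2:
$$
\Psi_{\rm out}=\sum_i\chi(x_i)f(y_i)+\sum_iG_if+w-Zf .
$$
Let $I=\int_{|y|<L_2}f^2/y^2$. We bound $\int W(\cdot)^2$ for each of the four terms.

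- The first consists of three functions with disjoint supports. It gives at most $\frac94\epsilon^2\|\chi\|^2I\le18\pi\epsilon^2RI$.
- The second gives at most $C\|\nabla f\|^2$. Here we apply Hardy's inequality to $e^{-k|x|}f$ and integrate $|x|^{-2}$ over $|x|<2L_2$.
- The last two give at most $4\epsilon^2\|w\|_\kappa^2$ and $4\epsilon^2\|Zf\|_\kappa^2$, by Hardy's inequality in $y$.

The square of the sum is at most four times the sum of the squares. With eq. (11), the second bracket in eq. (14) is thus at least
$$
12\pi\Big[S(f)-\tfrac3{32}RI-Ce(f)\Big]. \tag{15}
$$

To absorb the term $RI$ we stretch the inner part of $f$. Put
$$
\tilde g(t)=g(t/2)\quad(t\le2L_2),\qquad \tilde g(t)=g(t-L_2)\quad(t\ge2L_2).
$$
This halves the inner kinetic energy. Since $\int_0^{L_2}g^2/t^2\le4\int_0^{L_2}g'^2$, we find
$$
\|\nabla\tilde f\|^2\le\|\nabla f\|^2-\tfrac18I,\qquad 0\le\|\tilde f\|^2-\|f\|^2\le4L_2^2\|\nabla f\|^2 .
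$$
No point is displaced by more than $L_2$, so $\|\tilde f-f\|\le L_2\|\nabla f\|$. Also, $\|kf\|^2$ and $e(f)$ change by at most a factor 2.

Using eq. (12) and $|R\kappa^2-\alpha|\le2$, we get $S(\tilde f)\le S(f)-\frac3{32}RI+Ce(f)$. The expression (15) is therefore at least $12\pi[S(\tilde f)-Ce(\tilde f)]$.

Let $n_+$ be the index of $Q_0-W$ on functions supported in $\rho\le L_2$. The map $\Psi\mapsto(\Psi_{\rm in},\tilde f)$ is linear, so
$$
N(\kappa)\le n_++\operatorname{ind}(S-Ce). \tag{16}
$$

## 5 Results

### 5.1 The Efimov Window

**Result A.** *There are constants $C_1,C_2,M$, depending only on $V_0$ and $\gamma$, with the following property. For every potential satisfying (i) and (ii) with $|a|,R\ge C_2$, and for $0\le\kappa\le R^{-1/2}$,*
$$
n_-(\kappa)+\nu(\kappa;a+C_1,R+C_1)\;\le\;N(\kappa)\;\le\;n_++\nu(\kappa;a-C_1,R-C_1), \tag{17}
$$
*where $0\le n_-(\kappa)\le n_+\le M$. Both zero-range counts vanish for $\kappa\ge R^{-1/2}$.*

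To prove this, take $C_1=2C$, with $C$ from eqs. (13) and (16). For $|a|\ge2C_1$,
$$
\frac1{a+C_1}\le\alpha-C\alpha^2,\qquad \frac1{a-C_1}\ge\alpha+C\alpha^2 .
$$
Equation (17) then follows from eqs. (6), (13) and (16). For $M$ we take the number of Dirichlet eigenvalues of $T$ below $3V_0+1$ in the ball $\rho<L_2$.

Finally, $\kappa\ge R^{-1/2}$ implies $\|f\|\le\sqrt R\,\|kf\|$. For large $C_2$ both zero-range forms are then at least $(R/2-C_1-C\sqrt R)\|kf\|^2\ge0$. This completes the proof.

Inserting eq. (5) gives
$$
N(0)=\frac{s_0}\pi\ln\Big(1+\frac{|a|}R\Big)+O(1)\quad(a<0),\qquad
N(\kappa)=\frac{s_0}\pi\ln\Big(1+\frac1{\kappa R}\Big)+O(1)\quad(a=\infty). \tag{18}
$$
The remainders are uniform over the whole class of potentials. In particular, only a bounded number of trimers have $\kappa>1/R$ at resonance, however large $R/r_0$ is.

### 5.2 Universal Energies for High Barriers

Fix $0<b<1$ and a bounded radial well $V_w\ge-V_0$ on $r<b$, extended by zero. We require the lowest Dirichlet eigenvalue of $-\Delta+V_w$ in this ball to be zero. Call its eigenfunction $e_0$ and the next eigenvalue $\mu>0$.

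We say that $V$ has a *barrier of height $\lambda$ around $V_w$* if it satisfies (i) and
$$
|V-V_w|\le1/\lambda\quad(r<b),\qquad V\ge\lambda\quad(b+1/\lambda<r<1-1/\lambda).
$$
The shape of the barrier is otherwise arbitrary.

The *cage* is the bounded set of configurations in which at least two pair distances are at most $b$ and none lies in $(b,1)$. Let $H_c$ be $T+\sum_iV_w(x_i)$, defined as a form on symmetric, rotation-invariant $H^1$ functions that vanish outside the cage. Its spectrum is discrete. Let $n_0$ be its number of negative eigenvalues.

**Result B.** *Suppose that zero is not an eigenvalue of $H_c$. There are constants $C_1,C_2,\lambda_0$, depending only on $V_w$, $b$ and $V_0$, such that every potential with a barrier of height $\lambda\ge\lambda_0$ around $V_w$ and with $|a|\ge C_2$ obeys*
$$
\kappa_n^Z(a+C_1,R+C_1)\le\kappa_{n_0+n}\le\kappa_n^Z(a-C_1,R-C_1)\qquad\text{for all }n\ge1. \tag{19}
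$$
*Moreover, $R\to\infty$ as $\lambda\to\infty$, uniformly over these potentials.*

The proof uses one compactness argument several times. Take a sequence of such potentials with $\lambda\to\infty$, and functions that are bounded in $H^1$ on a fixed ball with potential energies bounded above. A subsequence converges weakly in $H^1$ and strongly in $L^2$. The limit vanishes wherever a pair distance lies in $(b,1)$. Since $V\ge-V_0$, the lower limit of the potential energies is at least the potential energy of the limit function in $V_w$.

*Condition (ii) holds for large $\lambda$.* Put $\gamma=\mu/(2\mu+2V_0)$. If (ii) fails along a sequence, there are functions $h\perp e_0$ with $\|\nabla h\|=1$ and $\int Vh^2<-(1-\gamma)$. The part $h_0$ of their limit in $r<b$ satisfies the Dirichlet condition, is orthogonal to $e_0$, and obeys $\|\nabla h_0\|\le1$ and $\int V_wh_0^2\le-(1-\gamma)$. Hence $\mu\|h_0\|^2\le\gamma$ and $V_0\|h_0\|^2\ge1-\gamma$. This contradicts the choice of $\gamma$.

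*$R$ diverges.* Suppose that $|\alpha|\le1/2$ and that $R$ stays bounded above along a sequence. By eq. (A1), which uses only (i), $\theta\phi$ is bounded in $H^1$ and its potential energy is bounded above. Its limit vanishes for $b<r<1$, but has outer boundary value at least $1/2$ at $r=1$. This is impossible for an $H^1$ function. Result A therefore applies for large $\lambda$.

*$n_-\ge n_0$.* Use the $n_0$ negative eigenfunctions of $H_c$ as trial states. On the cage, $V_i$ and $V_w(x_i)$ differ by at most $1/\lambda$, and $\kappa^2\le1/R\to0$. So $Q_\kappa$ is negative on their span for large $\lambda$.

*$n_+\le n_0$.* Otherwise there are normalized functions supported in $\rho\le L_2$, orthogonal to those eigenfunctions, on which $Q_0-W$ is negative. They have a normalized limit $\Psi$ on which $T+\sum_iV_w(x_i)-W$ is non-positive. This limit splits into pieces with separated supports, according to which pairs are inside the well.

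- With no pair inside, the energy is at least $\frac34\int|\nabla_y\Psi|^2\ge\frac3{16}\int\Psi^2/y^2$. This exceeds $\int W\Psi^2$ unless the piece is zero.
- With exactly one pair inside, $-\Delta_x+V_w\ge0$ for that pair, and the same bound applies.
- On the cage, $W=0$. The energy is positive unless the piece is zero, by orthogonality and the hypothesis on $H_c$.

Hence $\Psi=0$, a contradiction.

Thus $n_-=n_+=n_0$ in eq. (17). Since $N(R^{-1/2})=n_0$ and all zero-range levels lie in $\kappa\le R^{-1/2}$, eq. (19) follows.

Restoring $r_0$, eq. (19) at resonance becomes
$$
\frac{z_n}{R+C_1r_0}\le\kappa_{n_0+n}\le\frac{z_n}{R-C_1r_0}\qquad\text{for all }n\ge1. \tag{20}
$$
By eq. (5), every limit point of $R\,\kappa_ne^{\pi n/s_0}$ as $n\to\infty$ equals $c_z[1+O(r_0/R)]$, up to an integer power of $e^{\pi/s_0}$. The three-body parameter is thus fixed by the effective range.

For $a<0$, the $n$th Efimov trimer is bound when $|a|>A_n(R+C_1r_0)+C_1r_0$. It is absent when $|a|<A_n(R-C_1r_0)-C_1r_0$. All the Borromean thresholds of these trimers are therefore located with the same relative accuracy.

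Every well can be tuned to resonance. Take $V=V_w-t$ for $r<b$ and $V=\lambda$ for $b<r<1$. Let $t$ be the largest number for which $-\Delta+V\ge0$, so that $a=\infty$. Clearly $t\ge-V_0$, and the trial function $e_0$ gives $t\le0$.

To see that $t\to0$ as $\lambda\to\infty$, normalize $\theta\phi$ in the unit ball. By eq. (A1) and $R\to\infty$, it stays bounded in $H^1$ and its energy tends to zero. The inner part of any limit is a normalized Dirichlet function with non-positive energy in $V_w-\lim t$. This forces $\lim t\ge0$.

### 5.3 The Square Well with a Barrier

For the flat well $V_w=-\pi^2/b^2$ the hypothesis on $H_c$ can be checked by hand. We show that *eqs. (19) and (20) hold with $n_0=1$, for every $b$ and every barrier shape.* Below, $j_{l,n}$ denotes the $n$th zero of the Bessel function $J_l$.

*Exactly two pairs inside.* The remaining pair has $b\le|x|\le2b$, so $-\Delta_x\ge\pi^2/b^2$. For fixed $x$, the conditions $|y\pm x/2|\le b$ confine $y$ to a cylinder of height $b$ and radius $\sqrt3b/2$. Therefore
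$$
b^2T\ge\pi^2+\tfrac34\pi^2+j_{0,1}^2>23>2\pi^2 ,
$$
and $H_c$ is strictly positive on this part of the cage.

*All pairs inside, excited states.* This region lies in the ball $\rho^2\le3b^2/2$. There the Dirichlet eigenvalues of $T$ are $j_{l+2,n}^2/(2b^2)$, where $l$ is the degree of the hyper-spherical harmonic.

Rotation-invariant polynomials are polynomials in $x_1^2,x_2^2,x_3^2$, and the only symmetric one of degree two is $\rho^2$. Thus $l=0$ or $l\ge4$. Since $j_{2,2}\simeq8.417<j_{6,1}$, the second eigenvalue of $T$ exceeds $35/b^2>3\pi^2/b^2$. So $H_c$ has at most one non-positive eigenvalue.

*All pairs inside, ground state.* Take the product $\Psi=\prod_ie_0(x_i)$, as in [BS73], with $e_0=\sin(\pi r/b)/r$. The function $p=-e_0'/e_0$ is positive and increasing on $(0,b)$. Let $p_i=p(|x_i|)$, and let $\vartheta_i$ be the angle of the triangle at particle $i$. Then
$$
H_c\Psi=-(p_2p_3\cos\vartheta_1+p_3p_1\cos\vartheta_2+p_1p_2\cos\vartheta_3)\,\Psi .
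$$
If $\vartheta_1$ is the largest angle, then $p_1\ge p_2,p_3$ and the other two cosines are non-negative. The bracket is then at least $p_2p_3\sum_i\cos\vartheta_i\ge p_2p_3>0$. Hence the lowest eigenvalue is strictly negative, which proves the claim.

### 5.4 Exceptional Wells

Some three-body condition is necessary for eq. (20), however narrow the resonance.

**Result C.** *Let $z_{n+1}<\xi<z_n$ for some $n\ge1$. There are potentials satisfying (i) with a common $V_0$, with no dimer, $a=\infty$ and arbitrarily large $R$, that have a trimer with exactly $\kappa R=\xi$.*

We first construct a well with $n_0\ge2$. Take a resonant potential $v$ from the end of section 5.2. By eq. (18) it has infinitely many trimers, so its energy is negative on a two-dimensional space of compactly supported functions. Replace $v$ by $\ell^{-2}v(r/\ell)$, with $\ell$ so small that all pair distances are below $b$ on the rescaled supports. Then subtract its lowest Dirichlet eigenvalue in $r<b$, which is non-negative. The resulting well $V^1$ has $n_0\ge2$.

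Let $V^0$ be the flat well and put $V^s=(1-s)V^0+sV^1$. Add a square barrier of height $\lambda$ and tune to $a=\infty$ by a constant $t(s,\lambda)$, as in section 5.2. This constant is uniformly bounded and Lipschitz in $s$. Hence $R$ and the min-max value $\kappa_{n+2}$ are continuous in $s$.

The proof that $R$ diverges used only (i), the barrier and $|\alpha|\le1/2$, so it is uniform in $s$. At the two endpoints, $t\to0$.

At $s=0$, section 5.3 gives $\kappa_{n+2}R\to z_{n+1}<\xi$ as $\lambda\to\infty$. At $s=1$ we have $n_-\ge2$, since only the bound on $n_+$ used the hypothesis on $H_c$. The left side of eq. (17) then gives $\liminf\kappa_{n+2}R\ge z_n>\xi$. For every large $\lambda$, some intermediate $s$ therefore has $\kappa_{n+2}R=\xi$.

## 6 Comparison with Earlier Results

The window found in [Thø09, TFJ+09] rests on a single adiabatic channel with $s$-wave interactions and an estimate of the non-adiabatic term. Equation (18) establishes that window for the full Hamiltonian. Equation (19) goes further by locating each level inside it.

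In [Pet04, GME08, GvK23] the zero-range model is the starting point. Related point interactions with internal structure were studied mathematically in [MMM95]. The constants in eq. (5) belong to [GME08]. What is added here is a proof that they govern local finite-range potentials, with an error bound valid for all levels at once.

Wang, D'Incao and Esry [WDE11] parametrized the core by a three-body length $A$ in an idealized adiabatic potential. They saw that feature positions become independent of $A$ when $|{\rm Re}\,A|\ll|R_e|$, and warned that a short-range three-body resonance could spoil this. For bound states, Result B gives a checkable condition under which agreement with the zero-range model is guaranteed. Result C shows that their warning is realized with pair forces alone.

The proofs of the Efimov effect in [Yaf74, Sob93, Tam93] give infinitely many levels and the leading term $N(\kappa)\sim(s_0/\pi)|\ln\kappa|$ for a fixed potential. That term carries no information about the three-body parameter. Individual levels were obtained in [FFT23], but for contact forces with a three-body hard core that sets the scale by hand. Splitting a wave-function into a source term and a regular part, as in section 4.1, is standard for contact forces [DFT94].

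## 7 Conclusions and Outlook

We have bounded the three-boson spectrum of a local potential with large negative effective range from both sides by zero-range spectra. The Efimov window between $|R_e|$ and $|a|$ follows from two-body assumptions alone.

For a high barrier, all Efimov levels at resonance and their Borromean thresholds are universal to relative order $r_0/|R_e|$, provided the caged three-body problem has no zero eigenvalue. The square well always meets this condition. Specially tuned wells violate universality at arbitrarily large $|R_e|$.

Our constants are far from optimal and should not be used as numerical error bars. We have treated only zero total angular momentum and single-channel potentials of strictly finite range without deep dimers. Deep dimers turn the trimers into resonances, and treating them will require a method other than the min-max principle.

## Appendix A: Two-Body Positivity

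Let $q(h)=\int(|\nabla h|^2+Vh^2)$, with bilinear form $q(\cdot,\cdot)$. Put
$$
\psi=\theta\phi,\qquad m^2=\int_{r<1}\phi^2,\qquad D=\|\nabla\psi\| .
$$
The function $(-\Delta+V)\psi=-[\Delta,\theta]\phi_0$ is uniformly bounded and supported in $1\le r\le2$. Hardy's inequality, eq. (1) and condition (i) give
$$
m^2=4\pi R+O(1),\qquad |q(\psi,h)|\le C\|\nabla h\|,\qquad \tfrac14m^2\le D^2\le CD+V_0m^2. \tag{A1}
$$
For large $R$ it follows that $D\le Cm$. Since $\phi_0$ has bounded norm in the unit ball, we also have $\int\chi\phi\ge m^2/2$ and $\|\chi\|\le m+C\le\min(2m,\sqrt{8\pi R})$.

The form $q_\gamma(h)=q(h)-\gamma\|\nabla h\|^2$ satisfies $q_\gamma(\psi)\le CD-\gamma D^2<0$. We can therefore write any $h$ as $v+t\psi$ with $q_\gamma(v,\psi)=0$. Condition (ii) forces $q_\gamma(v)\ge0$, that is, $q(v)\ge\gamma\|\nabla v\|^2$.

If $\int\chi h=0$, then
$$
|t|=\frac{|\int\chi v|}{\int\chi\phi}\le\frac{8\|\nabla v\|}{m}.
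$$
Consequently $\|\nabla h\|\le C\|\nabla v\|$, and
$$
q(h)\ge\gamma\|\nabla v\|^2-C|t|\,\|\nabla v\|-Ct^2D\ge(\gamma-C/m)\|\nabla v\|^2 .
$$
For large $R$ this is at least $\delta\|\nabla h\|^2$, which is eq. (2).

## Appendix B: Remainder Estimates

Let $d$ be the distance in $\mathbb R^6$ associated with the norm $\rho$. The Green function of $T+\kappa^2$ is a constant times $d^{-4}\tau^2K_2(\tau)$, where $\tau=2\kappa d/\sqrt3$ and $K_2$ is the modified Bessel function. Uniformly in $\kappa$, it is bounded by $Cd^{-4}$. Its gradient and its product with $\kappa$ are bounded by $Cd^{-5}$.

Define the decreasing function
$$
F(t)=\int\frac{|f(y')|\,d^3y'}{(t+|y'|)^4}.
$$
The kernel $|y'|/(|y|+|y'|)^4$ is bounded on $L^2(\mathbb R^3)$, by Schur's test with the weight $|y|^{-3/2}$. Hence
$$
\|F(|\cdot|)\|\le C\big\|f/|y|\big\|\le C\|\nabla f\|. \tag{B1}
$$
Points on two different coincidence planes are separated by $d^2=y^2+y'^2+y\cdot y'\ge(|y|+|y'|)^2/4$. Thus $|Kf(y)|\le CF(|y|)$, which proves eq. (4).

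For eq. (8), the cutoffs and their gradients are bounded. It therefore suffices to bound the integral of $|\nabla\Phi|^2+(1+\kappa^2)\Phi^2$ for each term $\Phi$ of $Zf$, over the region where that term occurs.

*Exchange and core terms.* The function $G_1f$ occurs only where $\rho\le L+1$, $|x_2|\le2$ or $|x_3|\le2$. Its source points have $\rho=|x_2|=|x_3|=|y'|\ge2L$. So $d\ge|y'|/4\ge1$ and $d\ge\rho-|y'|$, which gives $d\ge(\rho+|y'|)/9$. It follows that
$$
|\nabla G_1f|+(1+\kappa)|G_1f|\le CF(\rho).
$$
Each of the three regions lies in a tube $|x_i|\le2L+2$, where $F(\rho)\le F(|y_i|)$. By eq. (B1) the contribution is at most $C\|\nabla f\|^2$. The same holds for $G_2f$ and $G_3f$.

*Diagonal terms.* After Fourier transformation in $y$, $k$ is a number. The function $h(r)=(e^{-kr}-1)/r$ obeys $|h|\le\min(k,1/r)$ and $|h'|\le k/r$. Therefore
$$
\int_{r<2}\big[h'^2+(1+k^2)h^2\big]\,d^3x\le Ck^2 ,
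$$
and the first term of $\zeta$ in eq. (7) contributes at most $C\|kf\|^2$. The term $\alpha f$ contributes at most $C\alpha^2(\|f\|^2+\|kf\|^2)\le Ce(f)$. This proves eq. (8).
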